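\documentclass{article}
\usepackage[round,authoryear]{natbib}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\poi}{\mathrm{Poi}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cf}{\mathcal{F}}
\renewcommand{\Pr}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Certifying a correct ordering without a model\\ or a multiplicity correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sample ranks countably many entities by their average scores. Go down the list, compare each entity with those below it by an ordinary two-sided paired test, and stop at the first failure. We prove that the chance of reporting any wrong rank is asymptotically no larger than the level of one such test. The bound is uniform over bounded IID score vectors, with any number of entities, any dependence among them and any ties. It holds for every sequential boundary, so both the sample size and the length of the reported list may be chosen from the data. For counts and a prescribed set of ranks there is an exact version: every sequential test for two categories keeps its level on an infinite alphabet. In the Zipf--Poisson ensemble the rule certifies the top $(BN/\log N)^{1/(\alpha+2)}$ entities for every $B<\alpha^2(\alpha+2)/4$. This is the whole range that Dyer and Owen, using the model, showed to be correctly identified and ordered.
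\end{abstract}

\section{Introduction}

Words, web pages, candidates and prediction algorithms are routinely listed in order of a count or an average score. The head of such a list would survive a fresh sample and the tail would not. A reader needs to know where the head ends.

\citet{dyer:owen} answered this question for independent counts $X_i\sim\poi(Ni^{-\alpha})$ with $\alpha>1$. In that Zipf--Poisson ensemble the first $(BN/\log N)^{1/(\alpha+2)}$ entities occupy their true positions with probability tending to $1$, for any $B<A=\alpha^2(\alpha+2)/4$. Their own example shows why one would like to do without the model. The British National Corpus has near ties well above the predicted cutoff. Words also cluster within documents, so that counts need not be Poisson, and many lists are republished whenever more data arrive.

Without a model there seems to be a severe problem of multiplicity. There are infinitely many pairs, the data decide which of them get compared, and every further rank and every further look is a new chance to err. We show that only the repeated looks have to be paid for, and that they cost what they would for two entities.

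Let $I$ be a finite or countable set of entities. We observe IID vectors $\xi_1,\xi_2,\ldots$ in $[0,1]^I$ with means $\theta_a=\e(\xi_{1a})$. Nothing is assumed about the joint law of the coordinates. After $t$ observations put
$$
S_{ab}(t)=\sum_{i\le t}(\xi_{ia}-\xi_{ib}),\qquad
V_{ab}(t)=\sum_{i\le t}(\xi_{ia}-\xi_{ib})^2 .
$$
Count data are the case in which each $\xi_i$ indicates one entity. Then the paired statistic $S_{ab}/\sqrt{V_{ab}}$ is $(X_a-X_b)/\sqrt{X_a+X_b}$. We give this statistic a continuity correction. For $0<\epsilon\le1$ and a large absolute constant $K$, let
\begin{equation}\label{eq:T}
T_{ab}(t)=\frac{S_{ab}(t)-c_t}{\sqrt{V_{ab}(t)+c_t}},\qquad c_t=K\epsilon^{-7}\log^3(2t).
\end{equation}
A \emph{boundary} is any function $g:\{1,2,\dots\}\to[0,\infty]$. Its level is
$$
\delta_g=\Pr\bigl(|\beta(t)|\ge g(t)\sqrt t\ \text{ for some integer } t\ge1\bigr),
$$
where $\beta$ is standard Brownian motion. This is the level of a two-sided sequential test for one normal mean. A test with fixed sample size has $g$ finite at a single $t$.

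A \emph{list} is a sequence $L=(a_1,\dots,a_n)$ of $n<|I|$ distinct entities. Its \emph{pairs} are the $(a_i,b)$ with $b\notin\{a_1,\dots,a_i\}$. The list is \emph{correct} if $\theta_a>\theta_b$ for all its pairs, so that it names the true top $n$ in their true order. It is \emph{certified} at time $t$ if $T_{ab}(t)>g(t)+\epsilon$ for all its pairs. Certified lists are initial segments of the sample ranking, and one reports the longest.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ for which the following statements hold for every $\epsilon\in(0,1]$ and every boundary $g$. For every $I$ and every law of $\xi_1$,
\begin{equation}\label{eq:valid}
\Pr(\text{some incorrect list is certified at some time})\le\delta_g+\epsilon .
\end{equation}
Next, keep each of the first $t$ observations independently with probability $q\in(0,1)$. Let $\pi_q(L)$ be the probability that for some pair $(a,b)$ of $L$, the total score of $a$ in this subsample does not exceed that of $b$. If $2(g(t)+2)\le q(1-q)c_t$, then
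\begin{equation}\label{eq:power}
\begin{split}
\Pr(L\text{ is not certified at time }t)\le{}&2\exp\Bigl(\frac{4(g(t)+2)^2}{q(1-q)}\Bigr)\pi_q(L)\\
&+\Pr\bigl(V_{ab}(t)<c_t^2\text{ for some pair of }L\bigr).
\end{split}
\end{equation}
Finally, take counts from the Zipf--Poisson ensemble, with $t=\sum_iX_i$. If $g(t)=o(\sqrt{\log t})$ and $n=\lfloor(BN/\log N)^{1/(\alpha+2)}\rfloor$ with $0<B<A$, then
\begin{equation}\label{eq:zipf}
\lim_{N\to\infty}\Pr\bigl((1,\dots,n)\text{ is certified}\bigr)=1 .
\end{equation}
\end{theorem}

Equation~\eqref{eq:valid} is the main result. The number of entities appears neither in the bound nor in the correction $c_t$. The bound holds even when the sample means do not converge uniformly over $I$. At a fixed sample size it gives the following sharp statement about the uncorrected test, in which $\Phi$ is the standard normal distribution function.

\begin{corollary}\label{cor:fixed}
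Fix $z>0$. At sample size $t$, report a list if all its pairs have $S_{ab}>z\sqrt{V_{ab}}$ and $V_{ab}\ge\log^7t$. The supremum, over all $I$ and all laws, of the probability of reporting an incorrect list tends to $2\Phi(-z)$ as $t\to\infty$.
\end{corollary}

Equation~\eqref{eq:power} says that knowing the order to be right takes little more data than getting it right. By the law of the iterated logarithm, any positive level can be met with $g(t)=O(\sqrt{\log\log t})$. The factor in front of $\pi_q(L)$ is then a power of $\log t$, and $q$ may be fixed as close to $1$ as we like. Equation~\eqref{eq:zipf} follows. A rule that knows nothing of Zipf's law, and that may be watched continuously, reaches the cutoff of Dyer and Owen with the same constant.

For counts we can remove all approximation, provided that the ranks of interest are named in advance. Let $I=\{1,2,\dots\}$, allowing $\theta_a=0$, and let $Y_1(t)\ge Y_2(t)\ge\cdots$ be the sorted counts. Given $f:\{0,1,\dots\}\to[1,\infty]$, call two counts $x\ge y$ \emph{separated} if $x-y\ge f(x+y)$. Let $\delta_f$ be the probability that the numbers of heads and tails in a sequence of fair coin tosses are ever separated. \emph{Cut $j$} is separated at time $t$ if $Y_j(t)$ and $Y_{j+1}(t)$ are. A separated cut is \emph{wrong} if $\theta_a\le\theta_b$ for some $a$ among the $j$ most frequent entities and some $b$ not among them.

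\begin{theorem}\label{thm:counts}
For a finite nonempty set $J$ of cuts, let $E_J$ be the event that at some time all cuts in $J$ are separated and at least one of them is wrong. For every probability vector $\theta$ and all disjoint $J_1,\dots,J_r$,
\begin{equation}\label{eq:counts}
\Pr(E_{J_1}\cap\dots\cap E_{J_r})\le\delta_f^{\,r}.
\end{equation}
\end{theorem}

With $r=1$, the choice $J=\{n\}$ certifies the top $n$ as a set, and $J=\{1,\dots,n\}$ certifies their order too. Equality holds for $J=\{1\}$ and $\theta=(1/2,1/2,0,\dots)$. With $r>1$ we learn that errors at different cuts coincide no more often than they would for independent tests of level $\delta_f$.

That a two-sided test can pay for selection was discovered by \citet{gutmann}, for the winner among independent samples from a location family. \citet{hung} extended this to exponential families with Schur-concave carrier, including the multinomial, and justified continuing down the list until the first failure. Our rule is modeled on theirs. \citet{goldwasser} and \citet{sood} treat Gaussian data with known covariance. All these results are parametric and have a fixed sample size, and they are proved by conditioning on the selection. \citet{kim} obtain nonparametric confidence sets for the best entity in any dimension by splitting the sample. Their moment conditions are weaker than our boundedness.

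In the sequential setting, \citet{jain} find the mode among $d$ categories by running a two-category test at level $\delta/(d-1)$. Theorem~\ref{thm:counts} shows that the divisor can be dropped. \citet{haddenhorst} avoid dependence on $d$ with a different test, based on the Dvoretzky--Kiefer--Wolfowitz inequality, and \citet{ota} test whether a prespecified category is the mode of an infinite alphabet. Simultaneous confidence sets for all ranks, such as those of \citet{mogstad} and the sequential ones of \citet{khosravi}, say more about the tail of the list than we do, and they adjust for multiplicity in order to say it.

Section~\ref{sec:example} illustrates the exact bound. Section~\ref{sec:proofs} has the proofs, which run the sample backwards by deleting one observation at a time. Theorem~\ref{thm:claims} there extends~\eqref{eq:valid} from rankings to other decisions defined by linear inequalities. Section~\ref{sec:discussion} describes the limits of the results.

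\section{Example: word counts}\label{sec:example}

For $0<\delta<1$, call $x\ge y$ separated when
\begin{equation}\label{eq:robbins}
\frac{2^{m}\,x!\,y!}{(m+1)!}\ge\frac1\delta,\qquad m=x+y .
\end{equation}
The left side increases with $x-y$ at fixed $m$ and is at most $1$ when $x=y$. For a fair coin it is a nonnegative martingale starting at $1$, so $\delta_f\le\delta$ \citep{robbins}. For large counts, \eqref{eq:robbins} is approximately
$$
\frac{(x-y)^2}{m}\ge2\log(1/\delta)+\log(2m/\pi).
$$

\citet{dyer:owen} tabulate the ten largest counts in the British National Corpus. The closest consecutive pair is the ninth and tenth, $1{,}090{,}186$ and $1{,}039{,}323$, which are $34.9$ standard errors apart. At $\delta=0.05$, rule~\eqref{eq:robbins} asks for about $4.5$. If words are sampled independently, Theorem~\ref{thm:counts} with $J=\{1,\dots,9\}$ therefore certifies the first nine words and their order. It does not matter how large the vocabulary is, or how it was decided to stop collecting text. Dividing $\delta$ by a vocabulary size of $10^6$ would raise the threshold to about $6.9$. A borderline pair would then need more than twice as much text.

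A near tie stops a certified list, although well separated cuts may lie beyond it. Equation~\eqref{eq:counts} lets us report those too. If we declare every separated cut among the first $n$, then the chance that $r$ or more of them are ever wrongly declared is at most $\binom nr\delta^r$. For $n=100$ and $\delta=0.001$, the chance of two or more wrong cuts is below $0.005$.

If words cluster, we can take documents as the observations and let $\xi_{ia}$ be the share of document $i$ occupied by word $a$. Theorem~\ref{thm:counts} no longer applies, but Theorem~\ref{thm:main} does.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:counts}}\label{sec:proofs}

The idea is to follow the margin by which the data support a false conclusion as observations are deleted. While that conclusion stands, its margin is the smallest of several statistics, so it rises no faster than the one that is currently smallest. The data cannot move to an incompatible conclusion without the margin passing through zero. The margin is therefore held below a single reflected random walk, however many conclusions compete.

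Reverse martingales are a classical tool for sample means; see \citet{serfling}, and \citet{manole} for their use with convex functionals in sequential inference. The comparison with a reflected walk is in the spirit of results for ranked Brownian particles \citep{sarantsev}.

\subsection{Linear claims and time reversal}\label{sec:claims}

Let $\xi_1,\xi_2,\dots$ be IID in any measurable space. For a measurable $w$ with values in $[-1,1]$, let $S_w(t)=\sum_{i\le t}w(\xi_i)$ and $V_w(t)=\sum_{i\le t}w(\xi_i)^2$, and define $T_w(t)$ as in~\eqref{eq:T}. A \emph{claim} is a nonempty countable set of such functions. It is \emph{false} if $\e\,w(\xi_1)\le0$ for one of them, and \emph{certified} at time $t$ if $T_w(t)>g(t)+\epsilon$ for all of them. Two claims \emph{conflict} if some nonempty finite sum of positive multiples of functions from their union is everywhere nonpositive. A family of claims is \emph{laminar} if any two members either conflict or are nested.

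\begin{theorem}\label{thm:claims}
For any countable laminar family, the probability that some false claim is certified at some time is at most $\delta_g+\epsilon$.
\end{theorem}

Equation~\eqref{eq:valid} is a special case. A list corresponds to the claim with one function $\xi\mapsto\xi_a-\xi_b$ for each of its pairs. If one list extends another, the claims are nested. Otherwise the lists first differ at a position where one has $a$ and the other has $b$. Their claims then contain $\xi_a-\xi_b$ and $\xi_b-\xi_a$, and so they conflict.

We first reduce to a finite problem. By continuity of probability it is enough to treat finitely many false claims. If one contains another, discard the larger, since certifying it certifies the smaller. The remaining claims conflict in pairs. Replace each by a finite subset that keeps a function of nonpositive mean and the functions needed for its conflicts. This only makes certification easier. From now on, then, there are finitely many claims, all finite and false, and
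\begin{equation}\label{eq:one}
\text{at any time, at most one claim has $S_w>0$ for all its functions.}
\end{equation}

Let $\cf_k$ be the $\sigma$-field of events that are unchanged by permuting the first $k$ observations. These $\sigma$-fields grow as $k$ decreases. Given $\cf_k$, the sample of size $k-1$ is obtained by deleting a uniformly chosen observation.

The next lemma is not needed later. It shows the mechanism without studentization, and it has explicit constants. For $k=t$ it is essentially Hoeffding's two-sided bound for a single function $w$.

\begin{lemma}\label{lem:hoeffding}
Take a countable laminar family, $t\ge1$ and $x>0$. The probability that for some $k\ge t$, some false claim has $S_w(k)\ge1+kx$ for all its functions is at most $2\exp(-(t-1/2)x^2/2)$.
\end{lemma}
\begin{proof}
The same reduction applies. Let $W_k=(\max_C\min_{w\in C}S_w(k)-1)_+/k$, with the maximum over claims $C$. If no claim has all its sums positive at time $k\ge2$, then $W_{k-1}=0$. Otherwise let $w$ have the smallest sum in the one claim that does. Every other claim has a sum that is at most $0$ at time $k$, and hence at most $1$ at time $k-1$. Therefore
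$$
W_{k-1}\le(W_k+\Delta)_+,\qquad\Delta=\frac{S_w(k)/k-w(\xi_k)}{k-1}.
$$
Given $\cf_k$, the variable $\Delta$ has mean zero and lies in an interval of length $2/(k-1)$. Put $v_k=\sum_{i\ge k}i^{-2}\le1/(k-1/2)$. By Hoeffding's lemma, $\cosh(\lambda W_k)\exp(-\lambda^2v_k/2)$ is a supermartingale as $k$ decreases. Its mean tends to $1$ as $k\to\infty$, because $W_k\le1$ and $W_k\to0$ by the strong law. The maximal inequality gives $\Pr(\exists k\ge t:W_k\ge x)\le2\exp(-\lambda x+\lambda^2v_t/2)$. Take $\lambda=x/v_t$.
\end{proof}

\subsection{Validity, equation~\eqref{eq:valid}}

We now prove Theorem~\ref{thm:claims}. Below, $\kappa$ denotes absolute constants that do not depend on $K$ and may change from line to line. Let $t_0$ be the first $t$ with $c_t\le t$. Nothing is certified before $t_0$, because $S_w(t)\le t$. When $K$ is large so is $t_0$. Then for $t\ge t_0$ the ratio $c_t/t$ is decreasing, and
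\begin{equation}\label{eq:c}
100\le c_t\le t,\qquad0\le c_t-c_{t-1}\le\frac{3c_t}{(t-1)\log(2t)}\le\frac{c_t}{2t}.
\end{equation}
For $k\ge t_0$ put
$$
\sigma_k^2=\frac1{k-1}-\frac1k,\qquad u_k=\frac{88}{\sqrt{kc_k}},
$$
and note that $\sigma_k\le u_k$ and that $u_k$ decreases.

Deleting an observation moves $T_w(k)/\sqrt k$ by a small step. The variance of the step need not be close to $\sigma_k^2$, since $V_w$ may be small. The purpose of the continuity correction is to supply a negative drift that dominates the discrepancy.

\begin{lemma}\label{lem:step}
Let $k>t_0$ and $\Delta=T_w(k-1)/\sqrt{k-1}-T_w(k)/\sqrt k$. On the event $0<T_w(k)\le\sqrt{c_k}$,
\begin{equation}\label{eq:step}
|\Delta|\le u_k,\qquad r:=-\e(\Delta\mid\cf_k)\ge0,\qquad
\bigl|\var(\Delta\mid\cf_k)-\sigma_k^2\bigr|\le u_kr .
\end{equation}
\end{lemma}
\begin{proof}
All expectations are conditional on $\cf_k$. Write $c=c_k$, $T=T_w(k)$ and
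$$
\rho=(V_w(k)+c)^{-1/2},\qquad\eta=\rho\,w(\xi_k),\qquad y=\rho\,(c_k-c_{k-1}).
$$
By~\eqref{eq:c} we have $1/(2k)\le\rho^2\le1/c$ and $0\le y\le c\rho/(2k)\le\rho/2$. Also $T\rho\le1$, $|\eta|\le\rho$, and
$$
\e\eta=\frac{T+c\rho}k,\qquad\e\eta^2=\frac{1-c\rho^2}k .
$$
Since $T_w(k-1)=(T+y-\eta)/\sqrt{1-\eta^2-\rho y}$, we can write
$$
\sqrt k\,\Delta=y-\eta+R,\qquad R=(T+y-\eta)\mu,
$$
where $1+\mu=\bigl((1-\eta^2-\rho y)(1-1/k)\bigr)^{-1/2}$.

Let $\omega=\eta^2+\rho y+1/k$. Then $\omega\le4\rho^2\le1/25$ and $\e\omega\le2/k$. From $0\le\mu\le(1-\omega)^{-1/2}-1\le\omega/2+\omega^2$ we get $\mu\le4\rho^2$ and $\e\mu\le(1+8\rho^2)/k$. As $|T+y-\eta|\le T+3\rho/2$, it follows that
$$
|R|\le5\rho,\qquad\e|R|\le\frac{T+10\rho}k\le\frac{2\sqrt c}k .
$$
Thus $|\Delta|\le7\rho/\sqrt k\le u_k$. In the mean, the terms in $T$ cancel:
$$
\sqrt k\,\e\Delta\le\frac{c\rho}{2k}-\frac{T+c\rho}k+\frac{T+10\rho}k\le-\frac{c\rho}{4k}.
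$$
Hence $r\ge c\rho/(4k^{3/2})$ and $u_kr\ge22\sqrt c\,\rho/k^2$.

For the variance, $0\le\e\eta\le\min(\rho,2\sqrt c/k)$ and $c\rho^2\le\sqrt c\,\rho$ give
$$
|\var(\eta)-1/k|\le3\sqrt c\,\rho/k .
$$
Moreover
$$
|\var(\eta-R)-\var(\eta)|\le2\,\e|(\eta-\e\eta)R|+\e R^2\le9\rho\,\e|R|\le18\sqrt c\,\rho/k,
$$
and $0\le k\sigma_k^2-1/k\le2/k^2\le\sqrt c\,\rho/k$. Since $k\,\var(\Delta)=\var(\eta-R)$, these three bounds add up to $|\var(\Delta)-\sigma_k^2|\le22\sqrt c\,\rho/k^2$.
\end{proof}

We next bound sums of such steps by Brownian increments. We use the Skorokhod embedding for martingales \citep[Theorem A.1]{hall:heyde} in the following form. Let $D_1,\dots,D_n$ be bounded martingale differences with nonrandom conditional variances $s_1^2,\dots,s_n^2$. On an enlarged probability space there are a Brownian motion $\beta$ and times $0=\tau_0\le\tau_1\le\cdots$ such that $\sum_{i\le j}D_i=\beta(\tau_j)$, the sequence $\tau_j-\sum_{i\le j}s_i^2$ is a martingale, and $\e(\tau_j-\tau_{j-1})^2\le\kappa\,\e D_j^4$.

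\begin{lemma}\label{lem:compare}
Let $M>t_0$, and let $\cf_M\subset\cf_{M-1}\subset\cdots$ be any $\sigma$-fields. For $t_0<k\le M$, let $\Delta_k$ be $\cf_{k-1}$-measurable and satisfy~\eqref{eq:step}. If $K$ is large enough, then on an enlarged space there is a Brownian motion $\beta$ such that, with probability at least $1-\epsilon/2$,
\begin{equation}\label{eq:compare}
\sum_{k=t+1}^{\ell}\Delta_k\le\beta(1/t)-\beta(1/\ell)+\frac{\epsilon}{4\sqrt t}
\qquad\text{for all }t_0\le t\le\ell\le M.
\end{equation}
\end{lemma}
\begin{proof}
Let $-r_k$ and $v_k$ be the conditional mean and variance of $\Delta_k$. Take independent random signs $s_k$, and add those with index above $k$ to $\cf_k$. Define
$$
\widetilde\Delta_k=
\begin{cases}
(\Delta_k+r_k)\,\sigma_k/\sqrt{v_k},&v_k\ge\sigma_k^2,\\
\Delta_k+r_k+s_k\sqrt{\sigma_k^2-v_k},&v_k<\sigma_k^2,
\end{cases}
$$
and write $\Delta_k=\widetilde\Delta_k+D_k-r_k$. Both $\widetilde\Delta_k$ and $D_k$ have conditional mean zero. The first is bounded by $3u_k$ and has conditional variance exactly $\sigma_k^2$. The second is bounded by $2u_k$ and has conditional variance at most $|v_k-\sigma_k^2|\le u_kr_k$.

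\emph{The drift absorbs $D_k$.} Fix $t$ and put $\lambda=1/(2u_t)$. For $k>t$ we have $|\lambda D_k|\le1$, so
$$
\e(e^{\lambda D_k}\mid\cf_k)\le1+\lambda^2u_kr_k\le e^{\lambda r_k}.
$$
By Markov's inequality, for each $\ell>t$,
$$
\Pr\Bigl(\sum_{k=t+1}^\ell(D_k-r_k)>\frac\epsilon{32\sqrt t}\Bigr)\le\exp(-\epsilon\sqrt{c_t}/\kappa)\le(2t)^{-\sqrt K/(\kappa\epsilon)}.
$$
The sum of these bounds over $t\ge t_0$ and $t<\ell\le2t$ is below $\epsilon/4$ for large $K$. Split a longer range at $2t,4t,\dots$ and use $\sum_{j\ge0}2^{-j/2}<4$. With probability at least $1-\epsilon/4$, we obtain
\begin{equation}\label{eq:absorb}
\sum_{k=t+1}^\ell(D_k-r_k)\le\frac\epsilon{8\sqrt t}\qquad\text{for all }t_0\le t\le\ell\le M.
\end{equation}

\emph{The rest is nearly Brownian.} Embed $\widetilde\Delta_M,\widetilde\Delta_{M-1},\dots$, after first running $\beta$ independently for time $1/M$. This gives times $\tau_t$, with $\tau_M=1/M$, for which
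$$
\sum_{k=t+1}^\ell\widetilde\Delta_k=\beta(\tau_t)-\beta(\tau_\ell).
$$
As $t$ decreases, $\tau_t-1/t$ is a martingale with mean zero, and
$$
\e(\tau_t-1/t)^2\le\kappa\sum_{k>t}u_k^2\sigma_k^2\le\frac{\kappa}{t^2c_t}.
$$
For $j\ge0$ with $t_j:=2^jt_0\le M$, put $h_j=\epsilon^3K^{-1/4}(j+1)^{-1/2}$. We have $c_{t_j}\ge K\epsilon^{-7}(j+1)^3/4$, so Doob's inequality gives
$$
\Pr\Bigl(\max_{t_j\le t\le M}|\tau_t-1/t|>\frac{h_j}{t_j}\Bigr)\le\frac{\kappa}{c_{t_j}h_j^2}\le\frac{\kappa\,\epsilon}{K^{1/2}(j+1)^2}.
$$
Consider also the event that $|\beta(s)-\beta(s')|>\epsilon/(16\sqrt{2t_j})$ for some $s\le1/t_j$ and $|s-s'|\le h_j/t_j$. By scaling and the reflection principle, its probability is at most
$$
\frac{\kappa}{h_j}\exp\Bigl(-\frac{\epsilon^2}{\kappa h_j}\Bigr)\le\frac{\kappa h_j^3}{\epsilon^8}=\frac{\kappa\,\epsilon}{K^{3/4}(j+1)^{3/2}}.
$$
These two bounds sum over $j$ to less than $\epsilon/4$ for large $K$. Outside these events, $|\beta(\tau_t)-\beta(1/t)|\le\epsilon/(16\sqrt t)$ for every $t$, as we see by choosing $j$ with $t_j\le t<2t_j$. Apply this at $t$ and at $\ell$, and add~\eqref{eq:absorb}.
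\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:claims}]
Define the false margin
$$
G_t=\Bigl(\max_C\min_{w\in C}T_w(t)\Bigr)_+ .
$$
A claim is certified at time $t$ only if $G_t>g(t)+\epsilon$. We need two facts about the step from $k>t_0$ to $k-1$.

First suppose that $G_k=0$. Every claim then has a function with $S_w(k)\le c_k$, and so $S_w(k-1)-c_{k-1}\le3/2$ by~\eqref{eq:c}. For large $K$ this gives
\begin{equation}\label{eq:entry}
G_{k-1}\le\frac{3}{2\sqrt{c_{k-1}}}\le\frac\epsilon4 .
\end{equation}

Next suppose that $0<G_k\le\sqrt{c_k}$. Let $C$ attain the maximum, let $w$ be the first function in $C$ attaining the minimum, and let $\Delta_k$ be the increment of Lemma~\ref{lem:step} for this $w$. The choice of $w$ is $\cf_k$-measurable. All sums in $C$ exceed $c_k$ at time $k$, so they are positive at time $k-1$. By~\eqref{eq:one}, no other claim contributes to $G_{k-1}$. Hence
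\begin{equation}\label{eq:lindley}
\frac{G_{k-1}}{\sqrt{k-1}}\le\Bigl(\frac{G_k}{\sqrt k}+\Delta_k\Bigr)_+ .
\end{equation}
When $G_k\notin(0,\sqrt{c_k}\,]$, set $\Delta_k=\pm\sigma_k$ with an independent random sign, and add the signs with index above $k$ to $\cf_k$. Then~\eqref{eq:step} holds for every $k$.

Fix $M>t_0$, take $\beta$ from Lemma~\ref{lem:compare}, and put
$$
Z_t=\sqrt t\,\Bigl(\beta(1/t)-\min_{s\le1/t}\beta(s)\Bigr).
$$
By L\'evy's theorem, $\beta$ minus its running minimum has the law of $|\beta|$. By time inversion, the process $(Z_t)$ therefore has the law of $(|\beta(t)|/\sqrt t)$.

Let $\Omega_M$ be the event that~\eqref{eq:compare} holds, that $Z_t\le\sqrt{c_t}/4$ for all integers $t\ge t_0$, and that $G_M\le\sqrt{c_M}/2$. The second requirement fails with probability at most $\sum_{t\ge t_0}2e^{-c_t/32}\le\epsilon/2$ for large $K$. For the third, each of the finitely many claims has a function $w$ of nonpositive mean. For that function $T_w(M)_+$ is bounded in probability, by the central limit theorem and the law of large numbers. Since $c_M\to\infty$, we get $\Pr(\Omega_M)\ge1-\epsilon-o(1)$ as $M\to\infty$.

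We show by downward induction on $t$ that, on $\Omega_M$,
\begin{equation}\label{eq:dom}
G_t\le Z_t+\frac\epsilon2+G_M\sqrt{t/M},\qquad t_0\le t\le M.
\end{equation}
The right side is at most $\sqrt{c_t}$, because $c_M/M\le c_t/t$. Suppose that~\eqref{eq:dom} holds at all times above $t$, and that $G_t>0$. Let $\ell\le M$ be the largest index for which $G_t,\dots,G_\ell$ are all positive. Then~\eqref{eq:lindley} applies for $t<k\le\ell$, and its left side is positive each time. With~\eqref{eq:compare},
$$
\frac{G_t}{\sqrt t}\le\frac{G_\ell}{\sqrt\ell}+\sum_{k=t+1}^\ell\Delta_k\le\frac{G_\ell}{\sqrt\ell}+\frac{Z_t+\epsilon/4}{\sqrt t}.
$$
Either $\ell=M$, or $G_{\ell+1}=0$ and $G_\ell\le\epsilon/4$ by~\eqref{eq:entry}. Both cases give~\eqref{eq:dom}.

Now fix $M'$. For large $M$ we have $\sqrt{c_MM'/M}\le\epsilon$, and then $G_t\le Z_t+\epsilon$ on $\Omega_M$ for all $t\le M'$. So
$$
\Pr\bigl(G_t>g(t)+\epsilon\text{ for some }t\le M'\bigr)\le\delta_g+\epsilon+o(1).
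$$
Let $M\to\infty$ and then $M'\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Fix $\epsilon<\min(1,z/2)$. Since $c_t=o(\log^{7/2}t)$, every pair of a reported list has $T_{ab}>z-\epsilon$ once $t$ is large. Apply~\eqref{eq:valid} with $g(t)=z-2\epsilon$ and $g=\infty$ elsewhere, and let $\epsilon\to0$. For the lower bound, take counts of two equally likely entities and use the central limit theorem.
\end{proof}

\subsection{Reach of the certified list, equations~\eqref{eq:power} and~\eqref{eq:zipf}}

A pair that fails the test has a fair chance of being out of order in a subsample.

\begin{lemma}\label{lem:thin}
Let $d_1,\dots,d_t\in[-1,1]$ have sum $S$ and sum of squares $V>0$. Suppose that $z\ge0$, $S\le z\sqrt V$ and $z+1\le q(1-q)\sqrt V$. If each $d_i$ is kept independently with probability $q$, then the kept terms have a nonpositive sum with probability at least $\frac12\exp\bigl(-(z+1)^2/(q(1-q))\bigr)$.
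\end{lemma}
\begin{proof}
Let $\gamma=(z+1)/\sqrt V$, and keep $d_i$ with probability $q-\gamma d_i\in[0,1]$ instead. The kept sum then has mean $qS-\gamma V\le-\sqrt V$ and variance at most $V/4$. By Chebyshev's inequality it is nonpositive with probability at least $3/4$. Under the original law, the likelihood ratio has second moment
$$
\prod_i\Bigl(1+\frac{\gamma^2d_i^2}{q(1-q)}\Bigr)\le\exp\Bigl(\frac{(z+1)^2}{q(1-q)}\Bigr).
$$
The Cauchy--Schwarz inequality and $(3/4)^2>1/2$ finish the proof.
\end{proof}

Suppose that $L$ is not certified although all its pairs have $V_{ab}\ge c_t^2$. Then some pair has
$$
S_{ab}\le c_t+(g(t)+1)\sqrt{V_{ab}+c_t}\le(2g(t)+3)\sqrt{V_{ab}} .
$$
Apply Lemma~\ref{lem:thin} to that pair with $z=2g(t)+3$, conditionally on the sample, and take expectations. This proves~\eqref{eq:power}.

For~\eqref{eq:zipf}, choose $q<1$ and $B'$ with $B<B'<qA$. Given their total $t$, the Poisson counts are those of $t$ IID observations. With probability tending to $1$ we have $N/2\le t\le N^2$. On that range~\eqref{eq:power} applies for large $N$, its exponential factor is $N^{o(1)}$, and $c_t=O(\log^3N)$. Each $X_a$ with $a\le n$ has mean at least $N^{2/(\alpha+2)}$, and $V_{ab}\ge X_a$. By Chebyshev's inequality, the last term of~\eqref{eq:power} contributes $O(nN^{-2/(\alpha+2)})=o(1)$.

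The subsample counts $X_i'$ are independent and Poisson with means $\nu_i=qNi^{-\alpha}$. It remains to show that they misorder a pair of $(1,\dots,n)$ with probability at most a negative power of $N$. Let $m=\lfloor(B'N/\log N)^{1/(\alpha+2)}\rfloor$. Lemma~2 of \citet{dyer:owen} states that $X_1'>\dots>X_m'$ fails with probability at most $m\exp(-qN\alpha^2m^{-\alpha-2}/4)$. For large $N$ this is at most $N^{(1-qA/B')/(\alpha+2)}$, and the exponent is negative.

For the entities beyond $m$, let $\tau=(\nu_n+\nu_m)/2$. The ratio $\nu_n/\nu_m$ has a limit above $1$, and $\sum_{i>m}\nu_i\le m\nu_m/(\alpha-1)$. Chebyshev's inequality gives
$$
\Pr(X_n'\le\tau)+\sum_{i>m}\Pr(X_i'\ge\tau)\le\frac{\nu_n+\sum_{i>m}\nu_i}{(\tau-\nu_m)^2}=O\Bigl(\frac m{\nu_m}\Bigr)=O\bigl(N^{-1/(\alpha+2)}\bigr).
$$
This proves~\eqref{eq:zipf} and completes the proof of Theorem~\ref{thm:main}.

\subsection{The exact bound for counts, equation~\eqref{eq:counts}}

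Consider two piles holding $x\ge y$ tokens. Repeatedly delete a uniformly chosen token until none remain, always listing the larger pile first. Let $h(x,y)$ be the probability that the piles are separated at some stage, including the start. Thus $h=1$ on separated pairs and $h(0,0)=0$. On the other pairs,
\begin{equation}\label{eq:harm}
\begin{aligned}
(x+y)\,h(x,y)&=x\,h(x-1,y)+y\,h(x,y-1)&&\text{if }x>y,\\
h(y,y)&=h(y,y-1)&&\text{if }y\ge1.
\end{aligned}
\end{equation}
Here and below, terms involving $h(x,y-1)$ are omitted when $y=0$.

\begin{lemma}\label{lem:h}
We have $h(y,y)\le\delta_f$. If $x>y$ are not separated, then
$$
h(x-1,y)\le h(x,y)\le h(x,y-1).
$$
\end{lemma}
\begin{proof}
Start two copies of the chain with the same total. Their gaps have equal parity and change by $\pm1$ at each step, so they cannot cross without meeting. Let the copies move together once they meet. This shows that, at a fixed total, $h$ is nondecreasing in the gap. In particular $h(x-1,y)\le h(x,y-1)$, and $h(x,y)$ lies between these by~\eqref{eq:harm}.

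The sorted head and tail counts of $2y$ fair tosses, read backwards, form this same chain. So the mean of $h$ at their final value is at most $\delta_f$. The smallest value of $h$ at total $2y$ is $h(y,y)$.
\end{proof}

Fix a horizon $M$ and let $t$ run from $M$ down to $0$. Each step lowers exactly one sorted count by one. Given $\cf_t$, it lowers $Y_i$ with probability $n_iY_i/t$. Here $n_i=0$ if $Y_i=Y_{i+1}$, and otherwise $n_i$ is the number of entities with count $Y_i$. Consequently
\begin{equation}\label{eq:push}
Y_j>Y_{j+1}\quad\text{implies}\quad n_j\ge1\ge n_{j+1}.
\end{equation}
In other words, the remaining entities can only help to close a gap.

For a set of cuts $J$, define a process $H^J_t$ as follows. It equals $\delta_f$ until the first time, going backwards, that $Y_j=Y_{j+1}$ for some $j\in J$. At that time we select the least such $j$ and keep it. From then on $H^J_t=h(Y_j(t),Y_{j+1}(t))$, except that it stays at $1$ once this pair has been separated.

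\begin{lemma}\label{lem:product}
If $J_1,\dots,J_r$ are disjoint, then $\prod_lH_t^{J_l}$ is a supermartingale as $t$ decreases.
\end{lemma}
\begin{proof}
Consider one factor. Up to and including the selection of $j$ it cannot increase, by Lemma~\ref{lem:h}. Afterwards, suppose that it has not been stopped and that the pair is $(x,y)$. If $x=y$, the only possible move is to $(y,y-1)$, which leaves $h$ unchanged. If $x>y$, then $t$ times the expected increment is
$$
n_j\,x\,[h(x-1,y)-h(x,y)]+n_{j+1}\,y\,[h(x,y-1)-h(x,y)].
$$
The first bracket is nonpositive and the second is nonnegative. By~\eqref{eq:push}, the expression is at most its value at $n_j=n_{j+1}=1$, which is zero by~\eqref{eq:harm}. So each factor is a supermartingale.

When $Y_i$ is lowered, $H^J$ can decrease only if $i\in J$, and it can increase only if $i-1\in J$. Because the sets are disjoint, at most one factor decreases and at most one increases. Writing $\Delta_l$ for the increments, we get
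$$
\prod_l(H^{J_l}+\Delta_l)\le\prod_lH^{J_l}+\sum_l\Delta_l\prod_{l'\ne l}H^{J_{l'}}.
$$
Take conditional expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counts}]
Each factor starts at or below $\delta_f$. By Lemma~\ref{lem:product}, the probability that all $r$ factors end at $1$ is at most $\delta_f^{\,r}$, whatever the horizon $M$.

Suppose that $E_J$ occurs at time $t$, with cut $j\in J$ wrong. There are then $a$ among the top $j$ and $b$ outside with $0<\theta_a\le\theta_b$. The count of $b$ minus the count of $a$ is a nondegenerate random walk with nonnegative drift, so almost surely it is positive at arbitrarily large times. Counts grow one token at a time, so the set of the top $j$ cannot change without a tie at cut $j$. Hence $Y_j(t')=Y_{j+1}(t')$ for some $t'>t$.

For every $M\ge t'$, the process $H^J$ has therefore selected a cut before it reaches time $t$. The selected cut may differ from $j$, but all cuts in $J$ are separated at time $t$, so $H^J$ ends at $1$. Thus, almost surely on $E_{J_1}\cap\dots\cap E_{J_r}$, all factors end at $1$ for all large $M$. Fatou's lemma gives~\eqref{eq:counts}.
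\end{proof}

\section{Discussion}\label{sec:discussion}

The trustworthy head of a ranked list can be found from the data alone, using the critical value for a single two-sided comparison. The reason is that the data can support only one of a set of conflicting false claims at a time. Theorem~\ref{thm:claims} applies wherever this is so. It covers unordered top sets of a fixed size, tiers of fixed sizes, Condorcet winners, and the choice among disjoint open polyhedra for a bounded mean vector. By conditioning on the directing measure, the validity bounds also hold for infinite exchangeable sequences of score vectors, with $\theta$ taken to be the limiting average.

The results have limits. We have not computed $K$, and the correction $c_t$ from our proof is far too large for numerical use. Equation~\eqref{eq:valid} is best read as a limit theorem that is uniform over all laws and dimensions. Theorem~\ref{thm:counts} and Lemma~\ref{lem:hoeffding} are the statements with usable constants. In Theorem~\ref{thm:counts} the set $J$ is fixed in advance, so choosing among several sets requires dividing the level among them. Theorem~\ref{thm:main} needs no such division.

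Some restriction on the tails of the scores is necessary even for two entities \citep{bahadur}. We do not know whether a moment condition can replace boundedness when the number of entities is unrestricted. The backward argument also needs exchangeable observations, so it does not cover designs that sample the entities adaptively. Finally, the family of all pairwise comparisons is not laminar, and nothing here justifies reporting every significant pair without adjustment.

\end{document}
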